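\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\title{Boundedness of isolated singularities of Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A K3 surface with canonical singularities has at most 16 singular points, and
their Milnor numbers add up to at most 19. In particular, only finitely many
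singularities occur on K3 surfaces. This paper deals with the same problems for
Calabi--Yau threefolds with canonical singularities.

\begin{ques}\label{q1}
Is there a universal bound for the number of nodes, or of isolated singular
points, of a Calabi--Yau threefold?
\end{ques}

\begin{ques}\label{q2}
Do the isolated singularities that occur on Calabi--Yau threefolds lie in
finitely many algebraic families?
\end{ques}

Both are local forms of the conjecture, going back to Yau, that Calabi--Yau
threefolds are bounded. Inside a fixed family the answers are clear, and the
interest lies in the best constants. For instance, a quintic can have 130 nodes
\cite{vS} and cannot have more than 135 \cite{Var}. Boundedness is known for
elliptic and, more generally, for fibered Calabi--Yau threefolds
\cite{Gro94,FHS,EFGMS}, but it is open in general.

No purely local restriction is available. The singularity
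$xy=z^2+w^{k+1}$ is terminal and Gorenstein for every $k$, and isolated
Gorenstein canonical singularities have arbitrarily large multiplicity.
Our global input is the following theorem about smooth threefolds, from a recent
preprint of K.~Xu.

\begin{thm}[{\cite{Xu}}]\label{xu.thm}
There is an integer $h$ such that $h^{1,1}(Y)\le h$ and $h^{2,1}(Y)\le h$ for
every smooth, projective threefold $Y$ with $K_Y\sim 0$ and
$H^1(Y,\OO_Y)=H^2(Y,\OO_Y)=0$.
\end{thm}

We fix such an $h$. Nothing else from \cite{Xu} is assumed, so our results can
also be read as consequences of a bound for the Hodge numbers. The main theorem
answers both questions.

\begin{thm}\label{main.thm}
Let $X$ run through all Calabi--Yau threefolds with canonical singularities.
\begin{enumerate}
\item The Milnor numbers of the terminal singular points of $X$ add up to at
most $4h$, and $X$ has fewer than $5h$ isolated singular points.
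\item The multiplicity and the embedding dimension of $X$, at every point, are
bounded in terms of $h$.
\item The germs $(x\in X)$ at isolated singular points form a bounded set.
\end{enumerate}
\end{thm}

It follows that the Gopakumar--Vafa invariants of flops of Calabi--Yau
threefolds are bounded; see (\ref{flop.cor}). Thus there are threefold flops
that occur on no projective Calabi--Yau threefold. For non-isolated
singularities we prove only (\ref{main.thm}.2); whether these germs form a
bounded set remains open.

There are two kinds of isolated singular points to consider.
\begin{itemize}
\item (Terminal points) These are hypersurface singularities. Their Milnor
numbers are bounded by comparing Euler numbers in a deformation.
\item (Non-terminal points) These need not be complete intersections and need
not be smoothable, so there is no Milnor fiber to work with. We construct a
crepant blow-up whose exceptional divisor has bounded coefficients, and use it
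to transfer the bounds from the terminal points upstairs. The multiplicity is
controlled by Riemann--Roch: the fundamental cycle $Z$ satisfies
$$
\tfrac16(Z^3)+\tfrac1{12}(c_2\cdot Z)=1,
$$
and after a deformation the second term can be bounded from below.
\end{itemize}

Many of the tools come from earlier work. Section 3 rests on the smoothing
theory of Friedman, Namikawa and Steenbrink \cite{Fri,Nam,NS}. The study of
exceptional divisors through the curves that cover them goes back to Nikulin
\cite{Nik}. The sweeping classes of Section 4, their degree bound and the
argument for (\ref{nef.lem}.3) appear in an earlier version of \cite{Xu}.
Section 5 relies on the analysis of extremal contractions by Wilson and Gross
\cite{Wil92,Gro97,Gro99}; following $(c_2\cdot E)$ through directed flops is
Wilson's method \cite{Wil21}. The lifting argument of Section 6 is Elkik's
\cite{Elk}, with the constants made uniform.

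\section{Models and deformations}

We work over $\C$. For the minimal model program we follow \cite{KM}.

\begin{defn}
A {\it Calabi--Yau threefold} is a normal, projective threefold $X$ with
canonical singularities such that $K_X\sim 0$ and $H^1(X,\OO_X)=0$. Its
singularities are rational and Gorenstein, and $H^2(X,\OO_X)=0$ by duality.

A set of germs is {\it bounded} if there is a morphism ${\mathcal X}\to T$ of
schemes of finite type over $\C$ such that each germ is analytically isomorphic
to the germ of a closed fiber at one of its points.

A {\it crepant divisor} of $X$ is an exceptional divisor over $X$ with
discrepancy 0. A point is terminal iff it lies on the center of no crepant
divisor. Terminal singular points are isolated hypersurface double points. If
$\{x\}$ is not itself the center of a crepant divisor, then $x$ is smooth or a
compound Du Val point, so $\mult_xX\le 2$. These are results of Reid; see
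\cite[Sec.~5.3]{KM}.
\end{defn}

\begin{say}[Models]\label{models.say}
A {\it model} of $X$ is a projective, crepant, birational morphism
$\pi:Y\to X$ where $Y$ is $\Q$-factorial and terminal. Then $Y$ is again a
Calabi--Yau threefold. Models exist, and their exceptional divisors are exactly
the crepant divisors of $X$ \cite[Sec.~6.3]{KM}. Any two models are isomorphic
in codimension 1, and we identify their divisors. Every Weil divisor on a model
is Cartier \cite[Lem.~5.1]{Kaw}.

Since $\pi$ is birational and $K_Y\sim0$, we can run the $D$-MMP over $X$ for any
divisor $D$ on $Y$. After finitely many flops we reach a model on which
\begin{enumerate}
\item either $D$ is nef over $X$, and hence semi-ample over $X$,
\item or there is an extremal divisorial contraction over $X$ on whose curves
$D$ is negative.
\end{enumerate}
If $D$ is an exceptional prime divisor, then the negativity lemma
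\cite[3.39]{KM} excludes (1), and the divisor contracted in (2) is $D$. Flops
of smooth threefolds are smooth \cite{Kol89}.

By effective base point freeness \cite{Kol93}, there is an absolute constant
$m_0$ such that $|m_0L|$ is free for every nef and big Cartier divisor $L$ on a
Calabi--Yau threefold. In case (1) this applies to $L=D+\pi^*H$ for $H$
sufficiently ample.
\end{say}

\begin{say}[Deformations]\label{def.say}
Let $Y$ be a terminal Calabi--Yau threefold. Since $H^2(Y,\OO_Y)=0$, every line
bundle extends to every small deformation $Y_t$, and $Y_t$ is a terminal
Calabi--Yau threefold. We use the following results.
\begin{enumerate}
\item The Kuranishi space of $Y$ is smooth \cite{Nam}.
\item $Y$ has a small deformation with only nodes. If $Y$ is $\Q$-factorial then
it has a smoothing \cite[Thms.~1.3, 2.4]{NS}.
\item $b_2(Y)=\rho(Y)$, and $b_4(Y)$ is the rank of $\Cl(Y)$
\cite[Thm.~3.2]{NS}.
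\item Assume that $Y$ has only nodes, and let $C_i$ be the exceptional curves of
a projective small resolution. Given a relation $\sum\lambda_i[C_i]=0$ in its
complex homology, there is a first order deformation of $Y$ that is nontrivial
at the $i$th node whenever $\lambda_i\neq0$ \cite[Sec.~4]{Fri}.
\item A crepant birational morphism $\pi:Y\to X$ extends to a family of crepant
birational morphisms $\pi_t:Y_t\to X_t$, where $X_t$ is a flat deformation of $X$.
\end{enumerate}
For (5), let $H$ be the pull-back of a very ample divisor. Then $H^i(Y,kH)=0$
for $i,k\geq1$, so sections extend, $H_t$ is free and big, and $X_t$ is the
Proj of its section ring; cf.\ \cite[Sec.~10]{Kol15}. If $\pi$ is an isomorphism
near a point, then, by flatness, so is the map of the total spaces.
\end{say}

\begin{lem}\label{rank.lem}
Every model $Y$ of a Calabi--Yau threefold $X$ has $\rho(Y)\le h$. Hence $X$ has
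at most $h-1$ crepant divisors.
\end{lem}

Proof. Let $Y_t$ be a smoothing of $Y$ and $A$ an ample divisor on $Y$. If the
extension $D_t$ of a divisor $D$ is numerically trivial, then
$(D\cdot A^2)=(D^2\cdot A)=0$, so $D\equiv 0$ by the Hodge index theorem. Thus
$\rho(Y)\le\rho(Y_t)\le h$. The exceptional divisors and the pull-back of an
ample divisor from $X$ are numerically independent. \qed

\section{The main theorem}

We deduce (\ref{main.thm}) from four statements, proved in Sections 3--6.

\begin{thm}\label{milnor.thm}
The Milnor numbers of the terminal singular points of a Calabi--Yau threefold
add up to at most $4h$.
\end{thm}

\begin{thm}\label{blowup.thm}
There is an integer $c=c(h)$ with the following property. Let $X$ be a
Calabi--Yau threefold, $x\in X$ a point and $E_1,\dots,E_s$ the crepant divisors
with center $x$. Assume that $s\ge1$. Then there are
\begin{enumerate}
\item a Calabi--Yau threefold $V$ and a crepant morphism $p:V\to X$ which is an
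isomorphism over $X\setminus\{x\}$ and whose exceptional divisors are
$E_1,\dots,E_s$,
\item Cartier divisors $H$ on $X$ and $Z=\sum a_iE_i$ on $V$ such that
$1\le a_i\le c$ and $p^*H-Z$ is very ample.
\end{enumerate}
In particular, $\ord_{E_i}\mm_x\le c$ for every $i$.
\end{thm}

\begin{thm}\label{mult.thm}
Every point of a Calabi--Yau threefold has multiplicity at most
$e_0:=m_0^3(6+4hc)$.
\end{thm}

\begin{defn}
Let $(x\in X)$ be a normal, Gorenstein threefold singularity and $\omega$ a local
generator of $\omega_X$. The {\it Nash ideal} $\nn_x\subset\OO_{X,x}$ is
generated by the functions
$$
(df_1\wedge df_2\wedge df_3)/\omega,\qquad f_i\in\OO_{X,x}.
$$
It is the unit ideal at smooth points. For a hypersurface it is generated by the
partial derivatives of the equation, so its colength is at most the Milnor
number.
\end{defn}

\begin{prop}\label{bounded.prop}
Fix positive integers $e$ and $N$. The normal, Gorenstein threefold
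singularities with $\mult_xX\le e$ and $\mm_x^N\subset\nn_x$ form a bounded set.
\end{prop}

\begin{say}[Proof of (\ref{main.thm})]
An isolated singular point that is not terminal is the center of a crepant
divisor. So (\ref{main.thm}.1) follows from (\ref{milnor.thm}) and
(\ref{rank.lem}). The embedding dimension of a 3-dimensional Cohen--Macaulay
local ring is at most its multiplicity plus 2, hence (\ref{mult.thm}) gives
(\ref{main.thm}.2).

By (\ref{bounded.prop}), it remains to find $N=N(h)$ such that
$\mm_x^N\subset\nn_x$ for every isolated singular point $x$. If $x$ is terminal,
then $N=4h$ works by (\ref{milnor.thm}).

Otherwise take $p:V\to X$, $H$ and $Z$ as in (\ref{blowup.thm}), and let
$y\in p^{-1}(x)$. Since $x$ is isolated, the $E_i$ are the only crepant divisors
of $X$ whose center contains $x$. All of them appear on $V$, so $y$ is a terminal
point of $V$. Applying (\ref{milnor.thm}) to $V$ we get that
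$\mm_y^{4h}\subset\nn_y$.

Trivialize $H$ near $x$. A basis of $H^0(V,p^*H-Z)$ becomes a set of functions
$f_0,\dots,f_r\in\mm_x$, and we may assume that $f_0$ is a local equation of $Z$
at $y$. By very ampleness, the forms $d(f_j/f_0)$ generate $\Omega_V$ at $y$. We
have
$$
f_0\cdot d(f_j/f_0)=df_j-(f_j/f_0)\,df_0 .
$$
Since $p^*\omega$ generates $\omega_V$, this gives
$f_0^3\,\nn_y\subset\nn_x\OO_{V,y}$. As $f_0$ vanishes at $y$, we conclude that
$f_0^{4h+3}\in\nn_x\OO_{V,y}$.

Every element of $\mm_x^c$ vanishes to order at least $a_i$ along each $E_i$, so
it is divisible by $f_0$ in the normal ring $\OO_{V,y}$. Setting $k:=c(4h+3)$, we
obtain that
$$
\mm_x^k\,\OO_{V,y}\subset\nn_x\OO_{V,y}\quad\text{for every } y\in p^{-1}(x).
$$
Thus $\mm_x^k$ is contained in the integral closure of $\nn_x$. If $\nn_x$ is not
the unit ideal, then its multiplicity is at most $k^3e_0$. In a Cohen--Macaulay
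ring the colength of an ideal is at most its multiplicity. Hence
$\mm_x^N\subset\nn_x$ for $N=k^3e_0$. \qed
\end{say}

\section{Milnor numbers}

\begin{say}[Proof of (\ref{milnor.thm})]
Apply (\ref{nef.lem}.2--3) with $\Sigma=X$. We get a terminal Calabi--Yau
threefold that maps to $X$, isomorphically near every terminal point of $X$. So
we may assume that $X$ is terminal.

Let $\mu(X)$ be the sum of the Milnor numbers and $e(X)$ the topological Euler
number. The Milnor fiber of a threefold hypersurface singularity has Euler
number $1-\mu$. Therefore $e(X)-\mu(X)$ does not change in small deformations.

Among the threefolds obtained from $X$ by finite chains of small deformations,
choose $X'$ with $\mu(X')$ minimal. A small deformation never increases $\mu$, so
by (\ref{def.say}.2) we may assume that $X'$ has only nodes, say $\nu$ of them.
By minimality, no small deformation of $X'$ smooths any of the nodes.

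Let $\pi:Y'\to X'$ be a model. Over each node, $\pi$ is either an isomorphism or
a small resolution. In the first case a smoothing of $Y'$ would induce, by
(\ref{def.say}.5), a deformation of $X'$ that smooths this node. Hence $Y'$ is a
smooth Calabi--Yau threefold with $\nu$ exceptional curves $C_i$.

A nontrivial relation between the $[C_i]$ would again smooth a node, by
(\ref{def.say}.4) and (\ref{def.say}.1). So the $[C_i]$ are linearly independent.
They are orthogonal to the pull-back of an ample divisor, hence
$\nu\le h^{1,1}(Y')-1$. Since $e(Y')=e(X')+\nu$, we get that
$$
e(X)-\mu(X)=e(X')-\nu=2\bigl(h^{1,1}(Y')-\nu\bigr)-2h^{2,1}(Y')\ge 2-2h.
$$
On the other hand, a model of $X$ has the same class group as $X$, so this group
has rank at most $h$ by (\ref{rank.lem}). By (\ref{def.say}.3),
$$
e(X)\le 2+b_2(X)+b_4(X)\le 2+2h.
$$
The two inequalities give $\mu(X)\le 4h$. \qed
\end{say}

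\section{Crepant blow-ups with bounded coefficients}

The exceptional divisors that become anti-nef on some model are described by
linear inequalities. We show that, over a point, only finitely many systems of
inequalities can occur.

\begin{say}[Sweeping classes]\label{sweep.say}
Let $Y$ be a model of $X$ and $g:Y\to W$ an extremal divisorial contraction over
$X$, with exceptional divisor $E$. Let $\tau:S\to E$ be the minimal resolution of
the normalization. Since $E$ is Cartier and $\omega_E\cong\OO_E(E)$, we have
$K_S\sim\tau^*E-B$ with $B\geq0$.

We claim that $S$ is covered by irreducible curves $\ell$ which map to points of
$W$ and satisfy $(K_S\cdot\ell)\ge-3$. If $g(E)$ is a curve, take the components
of the general fibers. If $g(E)$ is a point, then $-\tau^*E$ is nef and big and
has negative intersection with $K_S$. So $S$ is $\PP^2$ or it has a ruling, and
we take lines or fibers. For general $\ell$ we have $(B\cdot\ell)\ge0$, hence
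$(\tau^*E\cdot\ell)\ge-3$.

We call the linear function $D\mapsto(D\cdot\ell):=(D\cdot\tau_*\ell)$ a
{\it sweeping class} of $E$ over $X$. It is defined on the divisors of every
model. It takes integer values, vanishes on pull-backs from $X$, and has the
following properties.
\begin{enumerate}
\item $-3\le(E\cdot\ell)\le-1$.
\item $(D\cdot\ell)\ge0$ for every prime divisor $D\neq E$.
\item $(D\cdot\ell)\ge0$ if $D$ is nef over $X$ on some model.
\end{enumerate}
Here (3) follows from (2) and semi-ampleness. By (\ref{models.say}), every
crepant divisor has at least one sweeping class.
\end{say}

\begin{lem}\label{nef.lem}
Let $\Sigma\subset X$ be a closed subset, $E_1,\dots,E_s$ the crepant divisors
with center in $\Sigma$, and ${\mathcal S}$ the set of all their sweeping
classes. Let $Z=\sum a_iE_i$ be an integral divisor.
\begin{enumerate}
\item If $(Z\cdot\ell)\le0$ for all $\ell\in{\mathcal S}$, then $-Z$ is nef over
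$X$ on some model $Y$.
\item Assume that $(Z\cdot\ell)<0$ for all $\ell\in{\mathcal S}$, and let
$Y\to V\to X$ be the relative ample model of $-Z$. Then every $E_i$ appears on
$V$, and $V\to X$ is an isomorphism away from the centers of the $E_i$.
\item There is a divisor $Z$ as in (2).
\end{enumerate}
\end{lem}

Proof. Run the $(-Z)$-MMP over $X$. Assume that it reaches a contraction of a
divisor $F$. Then $Z$ is positive on the contracted curves, so they meet the
support of $Z$ and lie over $\Sigma$. Thus $F$ is one of the $E_i$, and it has a
sweeping class on which $Z$ is positive. This proves (1).

For (2), note that $V$ is a Calabi--Yau threefold and $Y$ is a model of $V$. If
$E_i$ is contracted by $Y\to V$, then it has a sweeping class $\ell$ over $V$.
This belongs to ${\mathcal S}$, and $(Z\cdot\ell)=0$ since $Z$ is pulled back
from $V$. That is excluded. Away from the centers of the $E_i$ the divisor $Z$ is
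zero, so its ample model is $X$.

For (3), let $A$ be an ample divisor on a model $\pi:Y\to X$. For $H$
sufficiently ample on $X$, we can write $\pi^*H-A\sim Z+F$, where $Z$ is a
combination of the $E_i$ and $F$ is effective and contains none of them. Let
$\ell$ be a sweeping class of $E_i$. Since $A+\epsilon E_i$ is ample for small
$\epsilon>0$, we get $(A\cdot\ell)>0$ from (\ref{sweep.say}.1) and
(\ref{sweep.say}.3). Hence $(Z\cdot\ell)=-(A\cdot\ell)-(F\cdot\ell)<0$. \qed

\begin{say}[Proof of (\ref{blowup.thm})]
We use (\ref{nef.lem}) with $\Sigma=\{x\}$. Note that $s<h$ by (\ref{rank.lem}).
Call $Z=\sum a_iE_i$ {\it admissible} if $Z\ne0$ and $(Z\cdot\ell)\le0$ for all
$\ell\in{\mathcal S}$. By (\ref{nef.lem}.1) and the negativity lemma
\cite[3.39]{KM}, an admissible divisor is effective, and on a suitable model its
support contains the whole fiber over $x$. So all of its coefficients are
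positive.

An admissible $Z$ exists by (\ref{nef.lem}.3). Order its coefficients as
$a_1\le\cdots\le a_s$. We claim that $a_{k+1}\le3a_k$ for every $k<s$.

Assume that $a_{k+1}>3a_k$, and set $Z':=\sum_{j>k}a_jE_j$. Let $\ell$ be a
sweeping class of $E_i$. If $i\le k$, then $(E_j\cdot\ell)=0$ for every $j>k$,
for otherwise $(Z\cdot\ell)\ge a_j-3a_i>0$. Thus $(Z'\cdot\ell)=0$. If $i>k$,
then $(Z'\cdot\ell)\le(Z\cdot\ell)\le0$ by (\ref{sweep.say}.2). So $Z'$ is
admissible although $E_1$ does not occur in it. This contradiction proves the
claim.

If $\ell$ is a sweeping class of $E_i$ and $j\neq i$, then
$a_j(E_j\cdot\ell)\le3a_i$, hence $(E_j\cdot\ell)\le3^s$. Therefore
$$
\bigl((E_1\cdot\ell),\dots,(E_s\cdot\ell)\bigr)\in
{\mathbb Z}^s\cap[-3,3^s]^s\quad\text{for every }\ell\in{\mathcal S}.
$$
So, as $X$ and $x$ vary, the inequalities $(Z\cdot\ell)<0$ for
$\ell\in{\mathcal S}$ form only finitely many different systems. Each of these
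has an integral solution by (\ref{nef.lem}.3). Thus there is always an integral
solution $Z_0$ whose coefficients lie between $1$ and a constant $c_0=c_0(h)$.

Let $Y\to V\stackrel{p}{\to}X$ be given by (\ref{nef.lem}.2) for $Z_0$. For a
sufficiently ample $H_0$, the divisor $M:=m_0(p^*H_0-Z_0)$ is Cartier, ample and
free on $V$. By Kawamata--Viehweg vanishing, $H^i(V,(4-i)M)=0$ for $i>0$. By
Mumford's regularity theorem \cite[1.8.5]{Laz}, the maps
$$
H^0(V,jM)\otimes H^0(V,M)\to H^0(V,(j+1)M)
$$
are onto for $j\ge4$. So the section ring of $4M$ is generated in degree 1, and
$4M$ is very ample. We take $Z:=4m_0Z_0$, $H:=4m_0H_0$ and $c:=4m_0c_0$.

Finally, a general section of $p^*H-Z$ gives an element of $\mm_x$ whose order
along $E_i$ is the coefficient of $E_i$ in $Z$. Hence $\ord_{E_i}\mm_x\le c$. \qed
\end{say}

\section{Multiplicities and the second Chern class}

The exceptional divisors over a point may disappear when a model is smoothed.
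Their fundamental cycle, however, always survives.

\begin{say}[Proof of (\ref{mult.thm})]
We may assume that $x$ is the center of crepant divisors $E_1,\dots,E_s$ with
$s\ge1$. Set
$$
Z:=\textstyle\sum_i(\ord_{E_i}\mm_x)\,E_i .
$$
For a general $f\in\mm_x$, the divisor $\operatorname{div}(f)-Z$ is effective
near the fiber over $x$ and contains no $E_i$. So $Z$ is nonpositive on the
sweeping classes of the $E_i$. By (\ref{nef.lem}.1), there is a model
$\pi:Y\to X$ on which $-Z$ is nef over $X$.

By (\ref{models.say}), the ideal $\pi_*\OO_Y(-m_0Z)\subset\mm_x$ generates
$\OO_Y(-m_0Z)$. Its multiplicity is therefore $m_0^3(Z^3)$, and
$$
\mult_xX\le m_0^3(Z^3).
$$
It remains to prove that $(Z^3)\le6+4hc$.

We have $\pi_*\OO_Y(-Z)=\mm_x$, and the higher direct images of $\OO_Y$ and of
$\OO_Y(-Z)$ vanish. Hence
$$
H^0(Z,\OO_Z)=\C\quad\text{and}\quad H^i(Z,\OO_Z)=0\quad\text{for } i>0 .
$$
Together with $H^2(Y,\OO_Y)=0$, this gives $H^2(Y,\OO_Y(-Z))=0$. By duality,
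$H^1(Y,\OO_Y(Z))=0$.

Let $Y_t$ be a smoothing of $Y$, and $\pi_t:Y_t\to X_t$ as in (\ref{def.say}.5).
The line bundle $\OO_Y(Z)$ extends and, by the last vanishing, so does its
section. We get a flat family of effective divisors $Z_t\subset Y_t$. For small
$t$ we have $\chi(\OO_{Z_t})=1$ and $H^0(\OO_{Z_t})=\C$.

Let $A$ be ample on $Y$ and $H$ the pull-back of an ample divisor on $X$. Then
$(H_t\cdot A_t\cdot Z_t)=(H\cdot A\cdot Z)=0$, so $\pi_t$ maps the connected
divisor $Z_t$ to a point $x_t$. Functions defined near $x_t$ restrict to
constants on the scheme $Z_t$, hence
$\mm_{x_t}\OO_{Y_t}\subset\OO_{Y_t}(-Z_t)$.

Now apply (\ref{rank.lem}) and (\ref{blowup.thm}) to $X_t$. They show that $Z_t$
has fewer than $h$ components, each with coefficient at most $c$. By
(\ref{c2.lem}), $(c_2(Y_t)\cdot Z_t)\ge-8hc$. Riemann--Roch says that
$$
1=\chi(\OO_{Z_t})=\tfrac16(Z_t^3)+\tfrac1{12}\bigl(c_2(Y_t)\cdot Z_t\bigr).
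$$
Thus $(Z^3)=(Z_t^3)\le6+4hc$. \qed
\end{say}

\begin{lem}\label{c2.lem}
Let $Y$ be a smooth model of a Calabi--Yau threefold $X$ and $E\subset Y$ an
exceptional prime divisor. Then $(c_2(Y)\cdot E)\ge-8$.
\end{lem}

Proof. Run the $E$-MMP over $X$. For a flop $Y\dashrightarrow Y^+$ we have
$$
\bigl(c_2(Y^+)\cdot E^+\bigr)=\bigl(c_2(Y)\cdot E\bigr)+2\textstyle\sum_C(E\cdot C),
$$
where $C$ runs through the $(-1,-1)$-curves into which the flopping curves split
in a general deformation of their neighborhood \cite[Sec.~1]{Wil21}. In our case
every $(E\cdot C)$ is negative. So we may assume that $E$ is the exceptional
divisor of an extremal contraction $g$. By Riemann--Roch,
$$
\bigl(c_2(Y)\cdot E\bigr)=12\chi-2(E^3)\quad\text{where }\chi:=\chi(\OO_E).
$$

If $g(E)$ is a point, then $E$ is a (possibly non-normal) del Pezzo surface,
$\chi=1$ and $(E^3)\le9$ by \cite[Sec.~5]{Gro97}. Thus $(c_2(Y)\cdot E)\ge-6$.

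Otherwise $\Gamma:=g(E)$ is a smooth curve and $E\to\Gamma$ is a conic bundle
\cite{Wil92}, \cite[Sec.~1]{Gro99}. In particular $\chi=\chi(\OO_\Gamma)\le1$.
Set ${\mathcal V}:=g_*\omega_E^{-1}$. Then $E\subset\PP({\mathcal V})$ is defined
by a line subbundle ${\mathcal L}\subset S^2{\mathcal V}$. Let $v$ and $l$ be the
degrees of ${\mathcal V}$ and ${\mathcal L}$. Since $\omega_E\cong\OO_E(-1)$,
adjunction in $\PP({\mathcal V})$ gives
$$
l=v-2\chi\quad\text{and}\quad(E^3)=(\omega_E^2)=2v-l=v+2\chi .
$$
If the general conic is smooth, then the discriminant has degree $2v-3l\ge0$. So
$v\le6\chi$, $(E^3)\le8\chi$ and $(c_2(Y)\cdot E)\ge-4\chi\ge-4$.

If not, the general conic has rank 2, since $E$ is reduced. Then
${\mathcal L}\subset S^2{\mathcal U}$ for a rank 2 subbundle
${\mathcal U}\subset{\mathcal V}$. Let $u$ be its degree and $m:=v-u$. The
discriminant of this binary form shows that $l\le u$, that is, $m\le2\chi$. The
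vertices of the conics form a section $\sigma\subset E$, whose conormal sheaf in
$E$ is ${\mathcal U}\otimes({\mathcal V}/{\mathcal U})^{-1}$. This has rank 2, so
it is also the conormal bundle of $\sigma$ in $Y$, which has degree $2\chi$ since
$K_Y\sim0$. Hence $u-2m=2\chi$ and $v=3m+2\chi\le8\chi$. Thus $(E^3)\le10\chi$
and $(c_2(Y)\cdot E)\ge-8\chi\ge-8$. \qed

\section{Uniform finite determinacy}

In this section rings are complete, Noetherian, local $\C$-algebras with residue
field $\C$. We write $A=\widehat{\OO}_{X,x}$ where $(x\in X)$ is a normal,
Gorenstein threefold singularity, and $\mm,\nn\subset A$ for the maximal ideal
and the Nash ideal.

\begin{say}[Proof of (\ref{bounded.prop})]
We may assume that the multiplicity equals $e$. Three general elements $t_i$ of
$\mm$ make $A$ a free module of rank $e$ over $P:=\C[[t_1,t_2,t_3]]$. Let
${\mathcal A}_e$ be the affine scheme of commutative, unital algebra structures
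on $\C^e$. A basis of $A$ over $P$ determines a $P$-point of ${\mathcal A}_e$.
Set $n:=2N+1$ and ${\mathfrak q}:=(t_1^n,t_2^n,t_3^n)$.

First we show that $A$ is determined by this point modulo ${\mathfrak q}$. Let
$A'$ be the algebra of another $P$-point with the same reduction. Then $A'$ is
local, $t_1,t_2,t_3$ is a regular sequence on it, and we have a surjection
$A\to A'/{\mathfrak q}A'$. Apply (\ref{lift.lem}) three times, with $(B,t)$
equal to
$$
\bigl(A'/(t_1^n,t_2^n),\ t_3\bigr),\qquad\bigl(A'/(t_1^n),\ t_2\bigr),\qquad(A',\ t_1).
$$
We get a surjection $A\to A'$. It is an isomorphism, since $A$ is a domain and
both rings have dimension 3.

Let $J$ be the set of reductions modulo ${\mathfrak q}$ of all $P$-points of
${\mathcal A}_e$. It is a subset of the finite type scheme of
$P/{\mathfrak q}$-points. By Artin's strong approximation theorem
\cite[Thm.~6.1]{Art}, there is a $\beta\ge 3n$ such that every
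$P/(t_1,t_2,t_3)^\beta$-point agrees modulo ${\mathfrak q}$ with a morphism
$U\to{\mathcal A}_e$, where $(u\in U)\to(0\in{\mathbb A}^3)$ is an \'etale
neighborhood. Thus $J$ is the image of the scheme of
$P/(t_1,t_2,t_3)^\beta$-points. So $J$ is constructible, and each of its points
comes from such a morphism $U\to{\mathcal A}_e$.

Each of these data is defined over a finitely generated $\Q$-algebra, so they lie
in countably many algebraic families. Each family has constructible image in $J$.
Over $\C$, a countable cover of a constructible set by constructible subsets has
a finite subcover, by Noetherian induction. Hence finitely many families suffice.

Pulling back the universal algebra from ${\mathcal A}_e$, we get one family of
finite type, whose fibers are finite covers of the varieties $U$. By the first
step, every $A$ is the completed local ring of one of these fibers at the point
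over $u$. Formally isomorphic germs are analytically isomorphic
\cite[Cor.~2.6]{Art}. \qed
\end{say}

\begin{lem}\label{lift.lem}
Assume that $\mm^N\subset\nn$ for some $N\ge1$. Let $t$ be a nonzerodivisor in the
maximal ideal of a ring $B$. If there is a surjection $A\to B/(t^n)$ for some
$n>2N$, then there is a surjection $A\to B$.
\end{lem}

Proof. For a finite $A$-module $M$, let $T^1(A,M)$ be the module of extensions of
the ring $A$ by the square-zero ideal $M$. The obstruction to lifting
$\phi:A\to B/(t^n)$ to $B/(t^{2n})$ is a class in
$T^1\bigl(A,(t^n)/(t^{2n})\bigr)$. Its image under
$$
(t^n)/(t^{2n})\to(t^{n-N})/(t^{2n-2N})
$$
is the obstruction to lifting the reduction $A\to B/(t^{n-N})$ to
$B/(t^{2n-2N})$. Since $t$ is a nonzerodivisor, the displayed map is identified
with the reduction $B/(t^n)\to B/(t^{n-N})$, followed by multiplication by $t^N$.
As $\phi$ is onto, $t^N$ is the image of an element of $\mm^N\subset\nn$. So the
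second obstruction vanishes by (\ref{kill.lem}).

We get a map $A\to B/(t^{2n-2N})$ that agrees with $\phi$ modulo $t^{n-N}$. It is
onto since $n-N\ge2$. Furthermore $2n-2N>n$, so we can iterate. The resulting
maps converge to a surjection $A\to B$. \qed

\begin{lem}\label{kill.lem}
The Nash ideal annihilates $T^1(A,M)$ for every finite $A$-module $M$.
\end{lem}

Proof. Choose generators of $\mm$ such that any three of them form a system of
parameters. Then $\nn$ is generated by elements
$g=(dt_1\wedge dt_2\wedge dt_3)/\omega$ such that $A$ is finite and free over
$P=\C[[t_1,t_2,t_3]]$.

Under the duality isomorphism $\omega_A\cong\Hom_P(A,P)$, the form
$dt_1\wedge dt_2\wedge dt_3$ corresponds to the trace. So
$\operatorname{Tr}=g\lambda$ for a generator $\lambda$ of $\Hom_P(A,P)$. Let
$\{b_i\}$ and $\{b_i^*\}$ be dual bases for the pairing $\lambda(ab)$. The element
$\epsilon:=\sum b_i\otimes b_i^*$ satisfies
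$(a\otimes1)\epsilon=(1\otimes a)\epsilon$ for all $a\in A$. Also
$\sum b_ib_i^*=g$, since $\operatorname{Tr}(a)=\sum\lambda(ab_ib_i^*)$. Thus
multiplication by $g$ on $A$ factors, as a map of $A\otimes_PA$-modules, through
$A\otimes_PA$. Hence $g$ annihilates the Hochschild cohomology group
$\Ext^2_{A\otimes_PA}(A,M)$.

Given an extension of $A$ by $M$, lift the $t_i$ to make it an extension of
$P$-algebras. Since $A$ is free over $P$, it defines a class in this Hochschild
group, and it splits if the class is zero. So its push-out along $g:M\to M$
splits. \qed

\section{Flops and further questions}

Let $f:Y\to X$ be a flopping contraction of a smooth threefold. In a general
deformation of a neighborhood, the exceptional curves split into disjoint
$(-1,-1)$-curves. If an exceptional fiber $C$ is irreducible, the number $n_j$ of
these curves in the class $j[C]$ is its $j$th {\it Gopakumar--Vafa invariant}; it
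vanishes for $j>6$ \cite{BKL}. The contraction algebra of $C$ has dimension
$\sum j^2n_j$ \cite{Tod}.

\begin{cor}\label{flop.cor}
For every flopping contraction of a smooth Calabi--Yau threefold, the total
number of these $(-1,-1)$-curves is at most $4h$. The contraction algebra of an
irreducible exceptional fiber has dimension at most $144h$.
\end{cor}

Proof. The target $X$ is a terminal Calabi--Yau threefold. The $(-1,-1)$-curves
contract to the nodes of a deformation of its singular points. So their number is
at most the sum of the Milnor numbers, and (\ref{milnor.thm}) applies. \qed
\medskip

For example, the singularity $xy=z^2-w^{2k}$ has a small resolution with
$n_1=k$, and its Milnor number is $2k-1$. If $k>2h$, then this flop does not
occur on any projective Calabi--Yau threefold.

Two problems are left open by our arguments.

\begin{ques}
Do the non-isolated singularities of Calabi--Yau threefolds form a bounded set?
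\end{ques}

Their multiplicities are bounded by (\ref{mult.thm}). The number of singular
curves and their transversal types are bounded by (\ref{rank.lem}). However, the
Nash ideal no longer has finite colength, so (\ref{bounded.prop}) does not apply.

\begin{ques}
Is the number of isolated singular points of a Calabi--Yau variety bounded in
every dimension?
\end{ques}

\begin{thebibliography}{EFGMS}

\bibitem[Art]{Art} M.~Artin, \emph{Algebraic approximation of structures over
complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BKL]{BKL} J.~Bryan, S.~Katz and N.~C. Leung, \emph{Multiple covers and
the integrality conjecture for rational curves in Calabi--Yau threefolds},
J. Algebraic Geom. \textbf{10} (2001), 549--568.

\bibitem[Elk]{Elk} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans
un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 553--603.

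\bibitem[EFGMS]{EFGMS} P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri and R.~Svaldi,
\emph{Boundedness of some fibered K-trivial varieties}, preprint, 2025.

\bibitem[FHS]{FHS} S.~Filipazzi, C.~Hacon and R.~Svaldi, \emph{Boundedness of
elliptic Calabi--Yau threefolds}, J. Eur. Math. Soc. (2024).

\bibitem[Fri]{Fri} R.~Friedman, \emph{Simultaneous resolution of threefold double
points}, Math. Ann. \textbf{274} (1986), 671--689.

\bibitem[Gro94]{Gro94} M.~Gross, \emph{A finiteness theorem for elliptic
Calabi--Yau threefolds}, Duke Math. J. \textbf{74} (1994), 271--299.

\bibitem[Gro97]{Gro97} M.~Gross, \emph{Deforming Calabi--Yau threefolds},
Math. Ann. \textbf{308} (1997), 187--220.

\bibitem[Gro99]{Gro99} M.~Gross, \emph{Connecting the web: a prognosis},
Mirror symmetry III, Amer. Math. Soc., 1999, 157--169.

\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{Crepant blowing-up of 3-dimensional
canonical singularities and its application to degenerations of surfaces},
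Ann. of Math. \textbf{127} (1988), 93--163.

\bibitem[Kol89]{Kol89} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113}
(1989), 15--36.

\bibitem[Kol93]{Kol93} J.~Koll\'ar, \emph{Effective base point freeness},
Math. Ann. \textbf{296} (1993), 595--605.

\bibitem[Kol15]{Kol15} J.~Koll\'ar, \emph{Deformations of elliptic Calabi--Yau
manifolds}, Recent advances in algebraic geometry, Cambridge Univ. Press, 2015,
254--290.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[Nam]{Nam} Y.~Namikawa, \emph{On deformations of Calabi--Yau 3-folds with
terminal singularities}, Topology \textbf{33} (1994), 429--446.

\bibitem[NS]{NS} Y.~Namikawa and J.~H.~M. Steenbrink, \emph{Global smoothing of
Calabi--Yau threefolds}, Invent. Math. \textbf{122} (1995), 403--419.

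\bibitem[Nik]{Nik} V.~V. Nikulin, \emph{Diagram method for 3-folds and its
application to K\"ahler cone and Picard number of Calabi--Yau 3-folds, I}, with
an appendix by V.~V. Shokurov, arXiv:alg-geom/9401010.

\bibitem[vS]{vS} D.~van Straten, \emph{A quintic hypersurface in $\PP^4$ with 130
nodes}, Topology \textbf{32} (1993), 857--864.

\bibitem[Tod]{Tod} Y.~Toda, \emph{Non-commutative width and Gopakumar--Vafa
invariants}, Manuscripta Math. \textbf{148} (2015), 521--533.

\bibitem[Var]{Var} A.~N. Varchenko, \emph{On the semicontinuity of the spectrum
and an upper bound for the number of singular points of a projective
hypersurface}, Soviet Math. Dokl. \textbf{27} (1983), 735--739.

\bibitem[Wil92]{Wil92} P.~M.~H. Wilson, \emph{The K\"ahler cone on Calabi--Yau
threefolds}, Invent. Math. \textbf{107} (1992), 561--583; erratum, \textbf{114}
(1993), 231--233.

\bibitem[Wil21]{Wil21} P.~M.~H. Wilson, \emph{Boundedness questions for
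Calabi--Yau threefolds}, J. Algebraic Geom. \textbf{30} (2021), 631--684.

\bibitem[Xu]{Xu} K.~Xu, \emph{Picard ranks and Hodge numbers of Calabi--Yau
varieties}, arXiv:2611.30618, 2026. An earlier version, whose general bound is
conditional, has the title \emph{Picard-rank bounds for Calabi--Yau threefolds
and the Integral Anosov Conjecture}.

\end{thebibliography}

\end{document}
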